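\documentclass[10pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}{Remark}[section]
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\av}[1]{\langle #1\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\epsilon}{\varepsilon}
\numberwithin{equation}{section}

\begin{document}

\title{Gaussian eigenvectors for graphs from quantized interval maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove Berry's random wave conjecture for the unitary quantizations of ergodic piecewise-linear interval maps introduced by Pako\'nski, \.Zyczkowski and Ku\'s, for almost every choice of the phases. The scaled coordinates of every eigenvector have an asymptotically standard complex Gaussian distribution, and consecutive coordinates are asymptotically independent. The matrices are exact quantizations on deterministic graphs of bounded degree, and every admissible dimension is allowed. For the doubling map we also give explicit, arbitrarily small phases for which every eigenvector is locally Gaussian up to a scale factor.
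\end{abstract}

\maketitle

\section{Introduction}

Berry's conjecture \cite{berry} predicts that eigenfunctions of a classically chaotic system look locally like Gaussian random waves. Since the work of Kottos and Smilansky \cite{ks}, quantum graphs have been a standard testing ground for predictions of this kind; see \cite{bg} for a survey. The Gaussian prediction for large quantum graphs is supported by numerics and by the supersymmetry calculations of Gnutzmann, Keating and Piotet \cite{gkp}.

In this article we consider the graphs that Pako\'nski, \.Zyczkowski and Ku\'s \cite{pzk} associated to a piecewise-linear map $S$ of the unit interval. Cutting the interval into $n$ equal pieces turns $S$ into a Markov matrix $P_n$, and a \emph{quantization} of $S$ is a unitary matrix $U_n$ with $|(U_n)_{xy}|^2=(P_n)_{xy}$. For the doubling map $S(z)=2z\pmod 1$ and even $n$, the simplest choice is
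\begin{equation}\label{eqn:doubling}
(U_n\psi)_x=\frac{\psi_{2x-1}-\psi_{2x}}{\sqrt2},\qquad (U_n\psi)_{x+n/2}=\frac{\psi_{2x-1}+\psi_{2x}}{\sqrt2},\qquad 1\le x\le n/2.
\end{equation}
Multiplying the rows of a quantization by arbitrary phases gives another quantization. These phases correspond to the bond lengths of a metric graph.

Berkolaiko, Keating and Smilansky \cite{bks} proved quantum ergodicity for these matrices. Shou \cite{shou} proved a pointwise Weyl law in shrinking spectral windows, and gave numerical evidence that most eigenvectors of \eqref{eqn:doubling} have Gaussian coordinates. She obtained Gaussian eigenvectors for random matrices close to $U_n$ in norm, constructed by rotating the eigenvectors in each spectral window by a Haar unitary. Those matrices satisfy the defining relation of a quantization only approximately. For exact quantizations, Gaussian behavior was proved for random bases of the highly degenerate eigenspaces of \eqref{eqn:doubling} with $n=2^K$ \cite{shou}, and of the related Walsh-quantized baker's maps \cite{shou2}. In each case the Gaussian law comes from choosing a vector at random in a subspace of large dimension.

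Results on individual eigenvectors at bounded degree are known when the graph itself is random. Backhausz and Szegedy \cite{bs} used entropy inequalities to show that eigenvectors of random regular graphs are locally Gaussian with some variance in $[0,1]$; see \cite{dm} for an extension. Variance one was obtained at the spectral edge by He, Huang and Yau \cite{hhy}, and recently in the bulk by He, Huang and Wang \cite{hhw}. On manifolds, Ingremeau and Vogel \cite{iv} obtained Gaussian limits for Lagrangian states propagated by randomly perturbed dynamics.

Here we prove the Gaussian prediction for exact quantizations of every ergodic map in the class of \cite{shou}. The graph and the moduli of the matrix entries are fixed by $S$, and only the $n$ row phases are random. The conclusion holds for all eigenvectors at once. The part of the proof that gives the Gaussian shape needs only local statistics of the phases, so it also applies to explicit deterministic quantizations.

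\section{Set-up and main results}\label{sec:main}

\subsection{Set-up}
Our assumptions on $S:[0,1]\to[0,1]$ are those of \cite{shou}:
\begin{enumerate}[(i)]
\item $S$ preserves Lebesgue measure.
\item For some $M_0\in\N$, $S$ is affine on each $A_j=(\frac{j-1}{M_0},\frac j{M_0})$, with slope of modulus at least two.
\item The one-sided limits of $S$ at points of $\mathcal E_0=\{j/M_0:0\le j\le M_0\}$ lie in $\mathcal E_0$.
\end{enumerate}
The slopes are then integers, and $s$ denotes their largest modulus. For $n\in M_0\N$ let $E_x=(\frac{x-1}n,\frac xn)$, $1\le x\le n$, and define the doubly stochastic matrix
\[
(P_n)_{xy}=n\,|E_x\cap S^{-1}E_y|.
\]
We let $n$ run over any infinite set of dimensions in which a quantization exists, and fix an arbitrary quantization $U_n$ in each. Our matrices are
\[
V_n=D_nU_n,\qquad D_n=\operatorname{diag}(\omega_1,\dots,\omega_n),\qquad |\omega_x|=1.
\]
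Let $\nu$ be a probability measure on the unit circle, with moments $\mu_j=\int\omega^j\,d\nu$. Unless stated otherwise, the $\omega_x$ are independent with law $\nu$. Almost sure statements hold for any coupling of the different dimensions.

Write $\av f=\frac1n\sum_xf(x)$. An eigenvector $u$ is \emph{normalized} if $\av{|u|^2}=1$, so that $u$ is $\sqrt n$ times a unit vector. Its value statistics are described by the measures
\[
\cL_q(u)=\frac1n\sum_{x=1}^n\delta_{(u_x,\dots,u_{x+q-1})}
\]
on $\C^q$, with indices taken modulo $n$.

\subsection{Gaussian eigenvectors and overview}
The main result is the following.

\begin{thm}[Berry's conjecture]\label{thm:berry}
Suppose that $S$ is ergodic, $\mu_1=0$ and $|\mu_2|<1$. Then almost surely, for every sequence of normalized eigenvectors $u^{(n)}$ of $V_n$ and every $q\in\N$,
\[
\cL_q(u^{(n)})\to N_\C(0,I_q)\quad\text{weakly, as }n\to\infty.
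\]
\end{thm}

\begin{rmk}
\begin{enumerate}[(i)]
\item The theorem covers uniform phases, and discrete ones such as uniform cube roots of unity. Unlike in \cite{shou}, $n$ need not be divisible by a high power of the slopes.
\item Ergodicity is necessary. Without it a proper union of the $A_j$ is invariant, so $V_n$ has eigenvectors vanishing on a positive proportion of the coordinates.
\item The condition on $\mu_2$ cannot be dropped. If $U_n$ is real and the $\omega_x$ are random signs, then $\det V_n=-1$ with probability $1/2$, and in that case $V_n$ has a real eigenvector.
\item The conclusion does not hold for all phases. For \eqref{eqn:doubling} with $n=2^K$, let $b(x)$ be the sum of the binary digits of $x-1$. Then $u_x=i^{b(x)}$ is an eigenvector with eigenvalue $e^{-i\pi/4}$. This is a product state of the kind used in \cite{an}.
\end{enumerate}
\end{rmk}

We treat the variance and the shape of the limit separately. Note that for most $x$, the quantity $P_n^j|u|^2(x)$ is the average of $|u|^2$ over between $2^j$ and $s^j$ consecutive coordinates.

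\begin{thm}[Small-scale equidistribution]\label{thm:equi}
Suppose that $S$ is ergodic and $\mu_1=0$. There are $C,c>0$ depending only on $S$, and integers $h\le C\log\log n$, such that for large $n$ the following holds with probability at least $1-e^{-c\log^2n}$. Every normalized eigenvector $u$ of $V_n$ satisfies
\begin{enumerate}[(a)]
\item $P_n^h|u|^2(x)\le1+2/\log n$ for every $x$. In particular $\|u\|_\infty\le(\log n)^C$.
\item $\av{\,|P_n^j|u|^2-1|\,}\le C/j$ for $1\le j\le c\log\log n$.
\end{enumerate}
\end{thm}

Call a sequence of normalized vectors \emph{locally Gaussian} if every subsequence has a further subsequence along which, for all $q$, the measure $\cL_q$ converges to the law of $\sigma(Z_1,\dots,Z_q)$. Here the $Z_i$ are independent $N_\C(0,1)$ variables, and $\sigma\ge0$ is independent of them, with $\E\sigma^2\le1$.

\begin{thm}[Gaussian shape]\label{thm:shape}
Suppose only that $|\mu_2|<1$. Then almost surely every sequence of normalized eigenvectors of $V_n$ is locally Gaussian.
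\end{thm}

The idea behind Theorem~\ref{thm:shape} is that the graph is nearly covered by towers of many layers, in which an eigenvector is determined by its values on the bottom layer. The phases in a tower far outnumber those values, so no eigenvector can be correlated with most of the phases. Its local statistics are therefore unchanged if it is propagated for a few steps with \emph{fresh} phases, and the central limit theorem applies.

This local argument does not exclude concentration on few coordinates. Theorem~\ref{thm:equi}(a) supplies the missing global information. To prove it we add a weak gain on polylogarithmically many vertices, and show that no eigenvalue grows much faster than the average. The tower estimate then carries equidistribution down to bounded scales.

\subsection{Application to metric graphs}
Attach to each $x$ a bond of length $l_x$. Consider the operator $i\,d/d\tau$ on $\bigoplus_xL^2[0,l_x]$, with boundary condition $(\varphi_x(l_x))_x=U_n(\varphi_x(0))_x$. Its eigenfunctions are $\varphi_x(\tau)=u_xe^{-ik\tau}$, where $\operatorname{diag}(e^{ikl_x})U_nu=u$. No randomness is involved in the next statement.

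\begin{cor}\label{cor:metric}
Let $S$ be ergodic, and for each $n$ let $l_1,\dots,l_n\in[1,2]$ be rationally independent. Fix $q$, $\epsilon>0$, and a metric for weak convergence. Call an eigenvalue $k$ bad if it has a normalized amplitude vector $u$ with $\operatorname{dist}(\cL_q(u),N_\C(0,I_q))\ge\epsilon$. Then the upper density of the bad eigenvalues among all positive eigenvalues, counted with multiplicity, tends to zero as $n\to\infty$.
\end{cor}

\subsection{The doubling map}
Let $\nu$ have finite support. Call deterministic phases $\omega=\omega^{(n)}\in(\operatorname{supp}\nu)^n$ \emph{$\nu$-normal} if, for all positive integers $r,N,a_1,\dots,a_r$, the empirical law of
\[
(\omega_{a_1w+b_1},\dots,\omega_{a_rw+b_r}),\qquad 0\le w<\lfloor n/N\rfloor,
\]
converges to $\nu^{\otimes r}$. The convergence is required to be uniform over the $b_i$ for which the pairs $(a_i,b_i)$ are distinct and all indices lie in $[1,n]$.

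\begin{thm}[Deterministic phases]\label{thm:det}
Let $U_n$ be the matrix \eqref{eqn:doubling}, and let the phases be $\nu$-normal with $|\mu_2|<1$. Then every sequence of normalized eigenvectors of $V_n$ is locally Gaussian. This applies for each $0<\vartheta<\pi/2$ to
\begin{equation}\label{eqn:legendre}
\omega_x=\exp\left(i\vartheta\Big(\frac{x^2+1}{p}\Big)\right),
\end{equation}
where $p$ is the least prime $p>n$ with $p\equiv3\pmod 4$, and $(\frac\cdot p)$ is the Legendre symbol.
\end{thm}

For \eqref{eqn:legendre} we have $\|V_n-U_n\|\le\vartheta$. As in \cite{bs}, Theorems~\ref{thm:shape} and~\ref{thm:det} do not determine $\sigma$ or exclude $\sigma=0$. We prove $\sigma=1$ only for centered random phases. We also do not settle the conjectured behavior of most eigenvectors of the unperturbed matrix \eqref{eqn:doubling}.

\subsection{Outline}
Section~\ref{sec:graph} collects properties of the graphs. Section~\ref{sec:global} proves Theorem~\ref{thm:equi}(a). Section~\ref{sec:resample} proves the tower estimate and Theorem~\ref{thm:equi}(b). Theorems~\ref{thm:berry} and~\ref{thm:shape} and Corollary~\ref{cor:metric} are proved in Section~\ref{sec:gauss}, and Theorem~\ref{thm:det} in Section~\ref{sec:det}.

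Throughout, $n$ is large and $L=\log n$. We drop the subscript $n$ from matrices. Constants $C,c>0$ depend only on $S$ unless stated otherwise, and may change from line to line.

\section{Properties of the map $S$ and the graphs}\label{sec:graph}

Call $y$ a \emph{child} of $x$ if $P_{xy}>0$, that is, if $E_y\subset S(E_x)$. The nonzero entries of $P$ lie in $[1/s,1/2]$. Thus every vertex has at most $s$ parents and at most $s$ children, and its children are consecutive. A path of length $t$ from $x$ to $y$ corresponds to a subinterval of $E_x$ that $S^t$ maps affinely onto $E_y$. The $x$th row of $P^t$ is the law of the atom containing $S^tz$, for $z$ uniform in $E_x$. We identify a set of vertices with the union of the corresponding closed atoms.

\begin{lem}[short paths and mixing]\label{lem:paths}
Let $t_*=\lfloor L/(4\log s)\rfloor$, let $1\le t\le t_*$, and let $I$ be an interval of at most $\sqrt n$ vertices.
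\begin{enumerate}[(a)]
\item Every vertex is reached from $I$ by at most two paths of length $t$. Each row of $P^t$ is a sum of at most two functions $b^{-1}\one_{I'}$, where $I'$ is an interval of vertices and $2^t\le b\le s^t$.
\item If $t\ge2$, at most $C$ vertices of $I$ have a path of length $t$ to one of their own children.
\item If $S$ is ergodic, there are $p\le C$ and $t_1\le CL$ with $\sum_y|\frac1p\sum_{j=0}^{p-1}(P^{t_1+j})_{xy}-\frac1n|\le\frac1n$ for all $x$.
\end{enumerate}
\end{lem}
\begin{proof}
Up to time $t_*$ the images of $I$ have length at most $n^{-1/4}<1/M_0$. Cut $I$ in two at the first time its image contains a point of $\mathcal E_0$ in its interior. From then on the image of each piece has an endpoint in $\mathcal E_0$, so no further cut is needed. Hence $S,\dots,S^t$ are affine on each of at most two pieces of $I$. This gives (a).

A vertex as in (b) contains a point $z$ with $|S^tz-Sz|\le s/n$. On each piece, $S^t-S$ has slope of modulus at least two, so these points fill an interval of length at most $s/n$.

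For (c), take $t=\lceil3\log_2n\rceil$. Up to relative measure $2n^{-2}$, the atom $E_x$ is a union of intervals that $S^t$ maps affinely onto some $A_j$. So the law of $S^tz$ is within $O(n^{-2})$ in total variation of a density constant on each $A_j$. Such densities evolve by $P_{M_0}$, which is irreducible by ergodicity. Apply the Perron--Frobenius theorem, with $p$ the period of $P_{M_0}$.
\end{proof}

We next define the towers. Let $T\in\N$ satisfy $s^{6T}\le n$, and put $N=s^{2T}$. The \emph{blocks} are the intervals $\{Nw+1,\dots,Nw+N\}$, $0\le w<\lfloor n/N\rfloor$. For a block $J$, let $J^t$ be the set of vertices having a path of length $t$ into $J$. Call $J$ \emph{good} if $J^0,\dots,J^T$ are pairwise disjoint.

Fix $q\le T$. For $x\le n-q+1$ let $I_x=\{x,\dots,x+q-1\}$, and let $\cC_t(x)$ be the set of endpoints of paths of length $t$ starting in $I_x$. Set
\[
X_t(J)=\{x:\cC_t(x)\subset J\}.
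\]
Since $X_t(J)\subset S^{-t}J$, we have $\#X_t(J)\le N$.

\begin{lem}[towers]\label{lem:towers}
For each $t\le T$, all but $CTs^{-T}n$ vertices $x$ have the following property: $S,\dots,S^T$ are affine on $I_x$, and $x\in X_t(J)$ for a good block $J$.
\end{lem}
\begin{proof}
The maps $S,\dots,S^T$ have at most $Cs^T$ breakpoints in total, and these affect at most $Cqs^T$ of the $I_x$. If $J$ is not good, some $x$ has paths of lengths $i<j\le T$ into $J$. The atoms $E_x$ containing a breakpoint account for at most $Cs^{2T}$ blocks. For any other $x$, the set $S^i(E_x)$ is an interval of length at most $N/n$ meeting $J$. Then some $z$ within $N/n$ of $J$ satisfies $|S^{j-i}z-z|\le2N/n$. On each affine piece of $S^{j-i}$ this inequality defines an interval of length at most $4N/n$, which accounts for at most $CTs^T$ more blocks.

So the good blocks cover all but measure $Cs^{4T}/n\le Cs^{-2T}$. The points within $qs^T/n$ of an endpoint of a block have measure at most $Cqs^{-T}$. If $I_x$ has no breakpoint and $S^tz$ avoids both exceptional sets for some $z\in E_x$, then $\cC_t(x)$ lies in a good block. The lemma follows because $S^t$ preserves measure.
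\end{proof}

Call $x$ \emph{regular} if it has this property for $t=T$. Then $\cC_j(x)\subset J^{T-j}$, so distinct paths of length at most $T$ starting in $I_x$ have distinct endpoints.

\section{Proof of Theorem~\ref{thm:equi}(a)}\label{sec:global}

In this section $S$ is ergodic and $\mu_1=0$. We use a Schur complement and a continuity argument, as in proofs of local laws for random matrices \cite{ey}, but apply them to a non-unitary deformation of $V$. The link between such deformations and averages of observables is familiar from damped waves \cite{sjostrand}.

\subsection{A non-unitary deformation}
Set
\begin{gather*}
h_0=\lceil40\log_2L\rceil,\qquad N_0=2^{h_0},\qquad N_1=s^{h_0},\qquad\Lambda=N_1^{-3},\\
h=\lceil\log_2(L^{40}\Lambda^{-2})\rceil,\qquad\eta=L^{10}\Lambda^{-2}/n,\qquad\rho=L^{11}\Lambda^{-2}.
\end{gather*}
Thus $h_0\le h\le C\log L$. Fix a vertex $x_0$, and put $f_x=(P^h)_{x_0x}$ and $g_x=f_x-1/n$. We also regard $g$ as a diagonal matrix. By Lemma~\ref{lem:paths}(a), $f_x\le2^{1-h}$, so $\rho\|g\|_\infty\le2L^{-29}$.

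\begin{prop}\label{prop:radius}
With probability at least $1-e^{-cL^2}$, the spectral radius $r(\zeta)$ of $Ve^{\zeta g}$ is at most $e^\eta$ throughout the half-disc $|\zeta|\le\rho$, $\Re\zeta\ge0$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:equi}(a)]
The logarithm of the spectral radius of a holomorphic matrix function is subharmonic (Vesentini's theorem, see \cite[\S6.4]{ransford}). Here it vanishes for imaginary $\zeta$, since $Ve^{\zeta g}$ is then unitary. The harmonic function $\frac4\pi\Re\arctan(\zeta/\rho)$ equals $1$ on the semicircle and $0$ on the diameter. By the maximum principle,
\[
\log r(a)\le\frac{4\eta}{\pi\rho}\,a,\qquad0<a<\rho.
\]
Let $\lambda$ be an eigenvalue of $V$, and let $\gamma$ be the largest eigenvalue of the compression of $g$ to its eigenspace. By first-order perturbation theory \cite[II.2.3]{kato}, $Ve^{ag}$ has an eigenvalue $\lambda(1+a\gamma+o(a))$ as $a\downarrow0$. Hence $\gamma\le4\eta/(\pi\rho)\le2/(nL)$. For a normalized $u$ in this eigenspace,
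\[
P^h|u|^2(x_0)-1=\sum_xg_x|u_x|^2\le n\gamma\le2/L.
\]
Take a union bound over $x_0$. The bound on $\|u\|_\infty$ follows since each column of $P^h$ has an entry of size at least $s^{-h}$.
\end{proof}

To prove Proposition~\ref{prop:radius}, take $\zeta$ in the half-disc and $|z|\le e^{-\eta}$, and set
\[
\Gamma=ze^{\zeta g},\qquad M=U\Gamma D,\qquad G=(1-M)^{-1},\qquad G'=M^{t_*}G=G-\sum_{t=0}^{t_*-1}M^t.
\]
The matrix $M$ is conjugate to $zVe^{\zeta g}$, so we must show that $G$ exists for all these parameters. Since $|\Gamma_x|\le1+L^{-28}$, Lemma~\ref{lem:paths}(a) gives
\begin{equation}\label{eqn:short}
\|M^t\|\le2,\qquad|(M^t)_{xy}|^2\le C(P^t)_{xy}\le C2^{-t},\qquad 0\le t\le t_*.
\end{equation}
Let $\Omega(\Lambda)$ be the event that $G$ exists and all entries of $G'$ have modulus at most $\Lambda$. Fix a vertex $y$ and put $\psi=G'e_y$. On $\Omega(\Lambda)$,
\begin{equation}\label{eqn:almost}
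\|\psi\|_\infty\le\Lambda,\qquad\|\psi-M\psi\|_\infty=\|M^{t_*}e_y\|_\infty\le n^{-c}.
\end{equation}

\subsection{Removing short loops}

\begin{lem}\label{lem:cavity}
Fix $z,\zeta,y$ and an interval $I$ of at most $N_1$ vertices. There is a deterministic partition of $I$ into a set of at most $CL$ exceptional vertices and at most $CL$ classes. For each class $X$ there are a $\sigma$-algebra $\mathcal F$ and random variables $(\tilde\psi_x)_{x\in X}$ with the following properties.
\begin{enumerate}[(a)]
\item Given $\mathcal F$, the $\tilde\psi_x$ are independent and centered. Their conditional variances $v_x$ satisfy $|\tilde\psi_x|^2\le sv_x\le C\Lambda^2$.
\item On $\Omega(\Lambda)$, we have $|\psi_x-\tilde\psi_x|\le C\Lambda N_1^{-2}$ and $v_x\le P|\psi|^2(x)+CL^{-28}\Lambda^2$.
\item The columns of $M^{h_0}$ indexed by $X$ are $\mathcal F$-measurable.
\end{enumerate}
\end{lem}
\begin{proof}
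Declare $x\in I$ exceptional if it has a path of length in $[1,t_*]$ to $y$, or of length in $[2,t_*]$ to one of its own children. By Lemma~\ref{lem:paths} there are at most $CL$ of these. For distinct remaining vertices, draw an arrow from $x$ to $x'$ if $x$ has a path of length in $[1,t_*]$ to a child of $x'$. At most $2st_*$ arrows enter any vertex. Every subgraph therefore has a vertex of degree at most $4st_*$, so there is a proper coloring with $4st_*+1$ colors. The color classes are our classes.

Let $R$ be the set of children of a class $X$, and let $\mathcal F$ be generated by the phases outside $R$. By construction, distinct vertices of $X$ have no common child, $y\notin R$, and there is no path of length in $[1,t_*-1]$ from $R$ to $R\cup\{y\}$. In particular, a path of length $h_0$ ending in $X$ cannot visit $R$. This proves (c).

Let $\tilde M=M(1-\one_R)$, which is $\mathcal F$-measurable. On $\Omega(\Lambda)$,
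\[
1-\tilde M=(1-M)\big(1+(G-1)\one_R\big),
\]
and the last factor has determinant $\det G_{RR}$. The absence of short paths gives $G_{RR}=1+G'_{RR}$ and $G_{Ry}=\psi|_R$. Also $\|G'_{RR}\|_{\infty\to\infty}\le sN_1\Lambda\le\frac12$. So $\tilde G=(1-\tilde M)^{-1}$ exists, and
\begin{equation}\label{eqn:schur}
\tilde G_{Ry}=(G_{RR})^{-1}\psi|_R,\qquad|\tilde G_{ay}-\psi_a|\le2sN_1\Lambda^2\quad(a\in R).
\end{equation}
On the whole probability space, define $\beta_a=\tilde G_{ay}$ if this exists and has modulus at most $2\Lambda$, and $\beta_a=0$ otherwise. Set
\[
\tilde\psi_x=\sum_aU_{xa}\Gamma_a\omega_a\beta_a,\qquad v_x=\sum_aP_{xa}|\Gamma_a\beta_a|^2.
\]
The $\beta_a$ are $\mathcal F$-measurable, so (a) follows from $\mu_1=0$ and Cauchy--Schwarz. Part (b) follows from \eqref{eqn:almost} and \eqref{eqn:schur}.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:radius}}
We first show that for fixed $z,\zeta$,
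\begin{equation}\label{eqn:gap}
\mathbb P[\Omega(\Lambda)\setminus\Omega(\Lambda/2)]\le e^{-cL^2}.
\end{equation}
We apply Hoeffding's inequality to the variables $\tilde\psi_x$, conditionally on $\mathcal F$, a total of at most $n^C$ times. Each application fails with probability at most $e^{-cL^2}$. The estimates below hold on $\Omega(\Lambda)$ outside these failure events, for all $y$.

\smallskip\noindent\emph{Local averages.}
Let $I$ be an interval of at most $N_0$ vertices. For each class, $\sum_{x\in X}(|\tilde\psi_x|^2-v_x)\le L\sqrt{N_0}\Lambda^2$. Add over the classes and the exceptional vertices, and use Lemma~\ref{lem:cavity}(b) and $N_0\ge L^{40}$. After cutting longer intervals into pieces, we obtain for every interval $I$
\[
\sum_{x\in I}\big(|\psi_x|^2-P|\psi|^2(x)\big)\le CL^{-18}\Lambda^2(N_0+\#I).
\]
By Lemma~\ref{lem:paths}(a), the function $w=P^{h_0}|\psi|^2$ therefore satisfies $w\le Pw+CL^{-18}\Lambda^2$. Iterating and using Lemma~\ref{lem:paths}(c) gives
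\begin{equation}\label{eqn:harnack}
\max_xw(x)\le\av{|\psi|^2}+CL^{-17}\Lambda^2.
\end{equation}

\smallskip\noindent\emph{Single coordinates.}
By \eqref{eqn:almost}, $\psi_x=\sum_{a}(M^{h_0})_{xa}\psi_a+O(n^{-c})$. The sum runs over at most two disjoint intervals of at most $N_1$ vertices, and we apply Lemma~\ref{lem:cavity} to each. By \eqref{eqn:short}, the exceptional vertices contribute at most $CL2^{-h_0/2}\Lambda$. Replacing $\psi_a$ by $\tilde\psi_a$ at the other vertices costs at most $C\Lambda/N_1$. For each class, Hoeffding's inequality gives
\[
\Big|\sum_{a\in X}(M^{h_0})_{xa}\tilde\psi_a\Big|^2\le CL^2\sum_{a\in X}(P^{h_0})_{xa}v_a\le CL^2\big(Pw(x)+L^{-28}\Lambda^2\big).
\]
Adding over the classes and using \eqref{eqn:harnack},
\begin{equation}\label{eqn:sup}
\|\psi\|_\infty^2\le CL^4\big(\av{|\psi|^2}+L^{-17}\Lambda^2\big).
\end{equation}

\smallskip\noindent\emph{The total mass.}
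Let $\phi=Ge_y$. By \eqref{eqn:short}, $|\phi_y|\le C$ and $\|\phi-\psi\|_2\le CL$. If $\pi$ is either $f$ or the uniform probability vector, then $\pi_x\le2L^{-40}\Lambda^2$, and so
\begin{equation}\label{eqn:compare}
\Big|\sum_x\pi_x(|\phi_x|^2-|\psi_x|^2)\Big|\le CL^{-19}\Lambda^2.
\end{equation}
Since $\sum_xf_x|\psi_x|^2=P^{h-h_0}w(x_0)$, \eqref{eqn:harnack} and \eqref{eqn:compare} give $\sum_xg_x|\phi_x|^2\le CL^{-17}\Lambda^2$. Next, $M\phi=\phi-e_y$ and $\|M\phi\|_2=\|\Gamma\phi\|_2$, whence
\[
\sum_x(1-|\Gamma_x|^2)|\phi_x|^2=2\Re\phi_y-1\le C.
\]
With $a=\Re\zeta\in[0,\rho]$,
\[
1-|\Gamma_x|^2\ge1-e^{-2\eta+2ag_x}\ge\eta-2ag_x-C\rho L^{-29}(f_x+1/n).
\]
Therefore $\eta\|\phi\|_2^2\le C+C\rho L^{-17}\Lambda^2\le C$. By \eqref{eqn:compare}, $\av{|\psi|^2}\le CL^{-10}\Lambda^2$. Now \eqref{eqn:sup} gives $\|\psi\|_\infty\le CL^{-3}\Lambda\le\Lambda/2$, which proves \eqref{eqn:gap}.

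\smallskip\noindent\emph{Continuity.}
Choose an $n^{-3}$-dense set of at most $n^{13}$ points in the convex set of parameters $(z,\zeta)$, including $(0,0)$. By a union bound, with probability at least $1-e^{-cL^2}$ the event in \eqref{eqn:gap} occurs at none of them. If $\Omega(\Lambda/2)$ holds at some parameter, then $\|G\|\le n$ there. By a Neumann series, within distance $3n^{-3}$ the resolvent still exists and $G'$ changes by $O(1/n)$, so $\Omega(\Lambda)$ holds. At $(0,0)$ we have $G'=0$. Thus $\Omega(\Lambda/2)$ propagates to every point of the net, and $G$ exists for all parameters.\qed

\section{Resampling the phases}\label{sec:resample}

Let $\omega'$ be a new family of independent phases with law $\nu$. Write $V'=D'U$ for the corresponding matrix, and $\E'$ for expectation over $\omega'$ alone.

\subsection{A uniform estimate on towers}
Here $\nu$ is arbitrary and $S$ need not be ergodic. Let $T$ be large with $s^{6T}\le n$, put $m=\lfloor T^{1/100}\rfloor$, and let $k,q\ge1$ satisfy
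\[
d:=qs^k\le T^{1/100}.
\]
Write $|v|_x$ for the $\ell^2$ norm of $v$ on $\cC_k(x)$. Then $\#\cC_k(x)\le d$ and $\sum_x|v|_x^2\le d\|v\|_2^2$.

An \emph{observable} of depth $k$ is a family of real continuous functions $\Psi_x(v,\omega)$ that depend only on $v|_{\cC_k(x)}$ and on the phases in $\cC_0(x)\cup\dots\cup\cC_{k-1}(x)$. We require $\Psi_x(0,\omega)=0$ and
\[
|\Psi_x(v,\omega)-\Psi_x(v',\omega)|\le(1+|v|_x+|v'|_x)\,|v-v'|_x\qquad\text{for }|v|_x,|v'|_x\le2^{m+1}.
\]
For $x>n-q+1$ we set $\Psi_x=0$. Fix a partition of unity $(\chi_j)_{j\ge0}$ on $[0,\infty)$, with $\chi_0$ supported in $[0,2]$, with $\chi_j$ supported in $[2^{j-1},2^{j+1}]$ for $j\ge1$, and with $|\chi_j'|\le C2^{-j}$. Define
\[
\Psi_x^\circ(v,\omega)=\sum_{j=0}^m\chi_j(|v|_x)\big(\Psi_x(v,\omega)-\E'\Psi_x(v,\omega')\big).
\]
Then $|\Psi_x^\circ|\le C4^m$, and the cutoff has no effect when $|v|_x\le2^m$.

\begin{prop}\label{prop:tower}
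Let $J$ be a good block. With probability at least $1-e^{-\sqrt N}$, for all $v$ supported in $J$ and all $|\lambda|=1$,
\begin{equation}\label{eqn:tower}
\Big|\sum_{t=k}^T\sum_{x\in X_t(J)}\Psi^\circ_x\big((\bar\lambda V)^{t-k}v,\omega\big)\Big|\le T^{5/6}(N+\|v\|_2^2).
\end{equation}
\end{prop}

The essential point is the uniformity in $v$. We obtain it from a Gaussian change of measure, as in PAC-Bayesian inequalities \cite{catoni}.

\begin{proof}
Fix $\lambda$ for now. The vector $V^{t-k}v$ depends only on the phases in $J^1,\dots,J^{t-k}$. For $x\in X_t(J)$, the phases on which $\Psi_x$ depends explicitly lie in $J^{t-k+1},\dots,J^t$. Each $\Psi_x$ uses fewer than $d$ phases, and each phase is used by fewer than $d$ of the $\Psi_x$. So we can color the vertices $x$ with $d^2$ colors in such a way that vertices of the same color use disjoint sets of phases. Split the pairs $(t,x)$ into $kd^2$ families, according to $t\bmod k$ and the color of $x$.

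Fix a family and a scale $j\le m$, and let
\[
\varphi_x(\xi,\omega)=\pm4^{-j}\chi_j(2^j|\xi|_x)\big(\Psi_x(2^j\xi,\omega)-\E'\Psi_x(2^j\xi,\omega')\big),
\]
with a fixed sign. This function is bounded by $C$, is $C$-Lipschitz in $\xi|_{\cC_k(x)}$, and has mean zero in $\omega$. For $j\ge1$ it vanishes when $|\xi|_x\le\frac12$. For $\xi\in\C^J$ write $\xi_t=(\bar\lambda V)^{t-k}\xi$, and let $F(\xi)$ be the sum of $\varphi_x(\xi_t,\omega)$ over the family. For $j\ge1$, let $A(\xi)$ and $B(\xi)$ count the pairs in the family with $|\xi_t|_x>\frac12$ and $|\xi_t|_x>\frac14$ respectively. For $j=0$ put $A=B=TN$.

The layers $J^t$ are disjoint. Thus for fixed $\xi$ the terms of $F(\xi)$, ordered by $t$, are martingale differences. By Hoeffding's lemma, with $\epsilon=T^{-1/4}$,
\[
\E\exp\big(\epsilon F(\xi)-C\epsilon^2A(\xi)\big)\le1.
\]
Let $Z\sim N_\C(0,I_J)$ be independent of $\omega$. By Fubini's theorem and Markov's inequality, outside a set of phases of probability at most $e^{-2\sqrt N}$,
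\[
\E_Z\exp\big(\epsilon F(\epsilon Z)-C\epsilon^2A(\epsilon Z)\big)\le e^{2\sqrt N}.
\]
The law of $\xi+\epsilon Z$ has relative entropy $\epsilon^{-2}\|\xi\|_2^2$ with respect to that of $\epsilon Z$. So Jensen's inequality gives, for \emph{all} $\xi$,
\begin{equation}\label{eqn:pac}
\E_ZF(\xi+\epsilon Z)\le C\epsilon\,\E_ZA(\xi+\epsilon Z)+\epsilon^{-3}\|\xi\|_2^2+2\epsilon^{-1}\sqrt N.
\end{equation}
By unitarity, each coordinate of $Z_t$ is a complex Gaussian of variance at most one. Hence $\E_Z|Z_t|_x\le\sqrt d$, and $\epsilon|Z_t|_x>\frac14$ has probability at most $\tau=d\exp(-1/(16d\epsilon^2))$. Separating the pairs counted by $B(\xi)$ from the others,
\[
\E_ZA(\xi+\epsilon Z)\le B(\xi)+\tau TN,\qquad|F(\xi)-\E_ZF(\xi+\epsilon Z)|\le C\epsilon\sqrt d\,B(\xi)+C\tau TN.
\]
Take $\xi=2^{-j}v$. Unitarity also gives $4^jB(\xi)\le16dT(N+\|v\|_2^2)$. For large $T$ we have $4^m\tau T\le1$ and $4^m\le\sqrt N$. Thus \eqref{eqn:pac} yields
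\[
4^jF(2^{-j}v)\le Cd^{3/2}T^{3/4}(N+\|v\|_2^2).
\]
Summing over families and scales bounds the left side of \eqref{eqn:tower} by $CT^{0.81}(N+\|v\|_2^2)$.

Apply this with $\lambda$ in a net of spacing $T^{-2}$. Moving $\lambda$ to the net changes the left side by at most $Cd(N+\|v\|_2^2)$. There are at most $T^3$ choices of family, scale, sign and net point, and $T^3e^{-2\sqrt N}\le e^{-\sqrt N}$.
\end{proof}

\begin{cor}\label{cor:resample}
Consider any phases $\omega$ for which \eqref{eqn:tower} fails on at most $\delta n/N$ good blocks. Then every normalized eigenvector $u$ of $V$ satisfies
\[
|\av{\Psi^\circ(u,\omega)}|\le CT^{-1/6}+C4^m\delta.
\]
\end{cor}
\begin{proof}
Let $Vu=\lambda u$ and take $v=u\one_J$. For $x\in X_t(J)$, the vector $(\bar\lambda V)^{t-k}v$ agrees with $u$ on $\cC_k(x)$. Sum \eqref{eqn:tower} over the good blocks on which it holds, and divide by $n(T-k+1)$. By Lemma~\ref{lem:towers}, for each $t$ the missing vertices have proportion at most $\delta+CTs^{-T}$.
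\end{proof}

For random phases we take $T=\lfloor\sqrt L\rfloor$. Then $\sqrt N=s^T$ and $2^m$ exceed every fixed power of $L$. In particular $\delta=0$ with probability at least $1-e^{-L^2}$.

\subsection{Proof of Theorem~\ref{thm:equi}(b)}
Take $q=1$, and let $\ell$ be the largest integer with $s^{2\ell+1}\le T^{1/100}$, so that $\ell\ge c\log L$. We work on the event where part (a) holds and $\delta=0$ for the $\ell+1$ observables below. Since $\|u\|_\infty\le L^C$, the cutoff has no effect. For the same reason, irregular vertices contribute $O(1/L)$ to every average below.

Put $w_j=P^j|u|^2$. Note that $|Uu|=|u|$ pointwise. Suppose that the paths of length at most $j$ from $a$ have distinct endpoints. Then
\[
(V'^{\,j+1}u)_a=\sum_b(V'^{\,j})_{ab}\,\omega'_b\,(Uu)_b.
\]
Conditionally on the phases at depth less than $j$, the summands are independent and centered, with squared moduli $(P^j)_{ab}|u_b|^2$. Therefore $Y=|(V'^{\,j+1}u)_a|^2$ satisfies
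\begin{equation}\label{eqn:moments}
\E'Y=w_j(a),\qquad\E'Y^2\le3w_j(a)^2.
\end{equation}

Let $H(r)=r\log r$. By Jensen's inequality, \eqref{eqn:moments} implies $\E'H(Y)\le H(w_j(a))+w_j(a)\log3$. The function $H(|(V^{2\ell+1}v)_x|^2)/(Cm)$ is an observable, and $|V^{2\ell+1}u|=|u|$. So Corollary~\ref{cor:resample} gives
\[
\av{H(w_0)}\le\av{H(w_{2\ell})}+\log3+o(1).
\]
Since $P$ is doubly stochastic, $\av{H(w_j)}$ is nonincreasing in $j$. Hence
\begin{equation}\label{eqn:entropy}
\av{H(w_j)}-\av{H(w_{2j})}\le2,\qquad1\le j\le\ell.
\end{equation}

Next consider, for $1\le j\le\ell$,
\[
\Psi_x(v,\omega)=\big|P^j|V^{j+1}v|^2(x)-P^{2j}|Uv|^2(x)\big|.
\]
Up to a constant factor this is an observable of depth $2j+1$, and $\Psi_x(u,\omega)=|w_j(x)-w_{2j}(x)|$. For regular $x$, the variables $(V'^{\,j+1}u)_a$ with $a\in\cC_j(x)$ are independent. So by \eqref{eqn:moments},
\[
\E'\Psi_x(u,\omega')\le\Big(2\sum_a\big((P^j)_{xa}w_j(a)\big)^2\Big)^{1/2}.
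\]
Since $(P^j)_{xa}\le2^{-j}$, the $a$ with $w_j(a)\le2^{j/2}w_{2j}(x)$ contribute at most $C2^{-j/4}w_{2j}(x)$. For the remaining $a$, bound the $\ell^2$ norm by the $\ell^1$ norm. Applying $H\ge-1$ to the ratios $w_j(a)/w_{2j}(x)$, we find
\[
\frac{j\log2}2\sum_{a:\,w_j(a)>2^{j/2}w_{2j}(x)}(P^j)_{xa}w_j(a)\le P^jH(w_j)(x)-H(w_{2j}(x))+w_{2j}(x).
\]
Average over $x$. By \eqref{eqn:entropy} and Corollary~\ref{cor:resample},
\begin{equation}\label{eqn:dyadic}
\av{|w_j-w_{2j}|}\le C/j,\qquad1\le j\le\ell.
\end{equation}

Given $j\le\ell$, double it until reaching $j'\in(\ell/2,\ell]$. Then $\av{|w_j-w_{j'}|}\le C/j$. Let $r=\lceil h/j'\rceil$, which is bounded. Since $P$ contracts the $\ell^1$ norm, \eqref{eqn:dyadic} gives $\av{|w_{j'}-w_{rj'}|}\le Cr/j'$. Finally, $w_{rj'}$ has mean one and is at most $1+2/L$ by part (a), so $\av{|w_{rj'}-1|}\le4/L$.\qed

\section{Gaussian eigenvectors}\label{sec:gauss}

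Say that the sequence $(V_n)$ has the \emph{resampling property} if, for all $k,q\in\N$ and real $F\in C_c^\infty(\C^q)$,
\begin{equation}\label{eqn:R}
\av{F(u|_{I_x})}-\big\langle\E'F\big(((\bar\lambda V')^ku)|_{I_x}\big)\big\rangle\to0,
\end{equation}
uniformly over normalized eigenvectors $u$ and their eigenvalues $\lambda$.

Random phases have this property almost surely. Indeed, a constant multiple of $F((V^kv)|_{I_x})-F(0)$ is an observable. Apply Corollary~\ref{cor:resample} to the eigenvector $\bar\lambda^ku$. The cutoff affects a proportion at most $d4^{-m}$ of the vertices, so the difference in \eqref{eqn:R} is
\begin{equation}\label{eqn:Rbound}
O_F\big(T^{-1/6}+4^m\delta+d4^{-m}\big).
\end{equation}
Take $T=\lfloor\sqrt L\rfloor$, and use the Borel--Cantelli lemma with a countable dense set of functions $F$.

\subsection{Proof of Theorems~\ref{thm:berry} and~\ref{thm:shape}}
Theorem~\ref{thm:shape} follows from the first assertion of the next proposition. Theorem~\ref{thm:berry} follows from the second, by Theorem~\ref{thm:equi}(b) and the Borel--Cantelli lemma.

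\begin{prop}\label{prop:clt}
Suppose that $|\mu_2|<1$ and that $(V_n)$ has the resampling property. Then every sequence $u=u^{(n)}$ of normalized eigenvectors is locally Gaussian. If in addition
\begin{equation}\label{eqn:flat}
\lim_{j\to\infty}\limsup_{n\to\infty}\av{\,|P^j|u|^2-1|\,}=0,
\end{equation}
then $\cL_q(u)\to N_\C(0,I_q)$ for every $q$.
\end{prop}
\begin{proof}
Let $x$ be a uniform vertex. By tightness we may pass to a subsequence along which $(u_{x+i})_{i\in\Z}$ converges in law to a stationary sequence $\xi$, with $\E|\xi_0|^2\le1$. Put $W=\bar\lambda V'$. By \eqref{eqn:R}, for each fixed $t$ the sequence $((W^tu)_{x+i})_i$ has the same limit in law.

Fix $q$. We use parameters $A\ge1$ and $\ell,t\in\N$, and take limits in the order
\begin{equation}\label{eqn:order}
n\to\infty,\qquad t\to\infty,\qquad\ell\to\infty,\qquad A\to\infty.
\end{equation}
Let $y=W^tu$, and set
\[
v_a=\E'|y_a|^2,\qquad e_a=\E'(|y_a|^2-A^2)_+,\qquad\sigma_x^2=P^\ell v(x).
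\]
With probability tending to one, $x$ is regular for $T=\lfloor\sqrt L\rfloor$. In that case the $\ell$-step descendants of $x,\dots,x+q-1$ form adjacent intervals $B_0,\dots,B_{q-1}$ of a common length $b\in[2^\ell,s^\ell]$, and
\begin{equation}\label{eqn:sum}
(W^{\ell+t}u)_{x+i}=b^{-1/2}\sum_{a\in B_i}\theta_ay_a,\qquad|\theta_a|=1.
\end{equation}
Here the $y_a$, $a\in\bigcup_iB_i$, are independent of each other and of the $\theta_a$.

\smallskip\noindent\emph{Means and second moments.}
Define $\alpha^{(j)}=(\mu_1\bar\lambda U)^ju$ and
\[
\beta^{(0)}=|u|^2,\qquad\beta^{(j+1)}=|\mu_2|P\beta^{(j)}+(s+1)P|\alpha^{(j)}|^2.
\]
Induction on the tree below $a$ gives $\E'y_a=\alpha^{(t)}_a$ and $|\E'y_a^2|\le\beta^{(t)}_a$. Since $|\mu_2|<1$, also $|\mu_1|<1$. Hence $\av{|\alpha^{(t)}|^2}=|\mu_1|^{2t}$ and $\av{\beta^{(t)}}$ tend to zero as $t\to\infty$, uniformly in $n$.

\smallskip\noindent\emph{Replacement by Gaussians.}
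Let $F\in C_c^\infty(\C^q)$. Condition on the $\theta_a$, and replace the $y_a$ in \eqref{eqn:sum} one at a time by independent $N_\C(0,v_a)$ variables, as in Lindeberg's method. For an increment $z$, the remainder in the second-order Taylor expansion is $O_F(\min(|z|^2,|z|^3))$. For both the old and the new summand its expectation is $O_F(A^3b^{-3/2}+e_a/b)$, since $v_a\le A^2+e_a$. Therefore
\begin{multline}\label{eqn:lindeberg}
\Big|\E'F\big((W^{\ell+t}u)|_{I_x}\big)-\E F\big((\sigma_{x+i}Z_i)_{0\le i<q}\big)\Big|\\
\le C_F\Big(A^32^{-\ell/2}+\sum_{i=0}^{q-1}P^\ell\big(s^{\ell/2}|\alpha^{(t)}|+\beta^{(t)}+e\big)(x+i)\Big).
\end{multline}

We claim that the right side, and the differences $\sigma^2_{x+i}-\sigma_x^2$, tend to zero in probability over $x$ in the limit \eqref{eqn:order}. The terms with $\alpha$ and $\beta$ were treated above. To treat $e$, fix $K>0$. Except with probability $s^{\ell+t}/K^2$, the norm of $u$ on the $(\ell+t)$-step descendants of $x$ is at most $K$, and then $|y_a|\le K$ on $B_0$. Apply the convergence in law of $y$ to the bounded function $\min((|y_a|^2-A^2)_+,K^2)$, and let $K\to\infty$. This gives
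\[
\limsup_{n\to\infty}\av{\min(1,P^\ell e)}\le\E(|\xi_0|^2-A^2)_+,
\]
which tends to zero as $A\to\infty$.

For the variances, let $G_\ell(\xi)$ be the largest difference between the averages of $\min(|\xi_i|^2,A^2)$ over two intervals of a common length $b\in[2^\ell,s^\ell]$ contained in $[-qb,qb]$. For regular $x$,
\[
|\sigma_{x+i}^2-\sigma_x^2|\le P^\ell e(x)+P^\ell e(x+i)+\sum_a(P^\ell)_{xa}\,\E'G_\ell(y_{a+\cdot}).
\]
The average of the last term over $x$ converges to $\E G_\ell(\xi)$. This tends to zero as $\ell\to\infty$, by Birkhoff's theorem and bounded convergence. The claim follows.

The left side of \eqref{eqn:lindeberg} is bounded. So along a diagonal sequence of parameters, which does not depend on $F$,
\[
\av{\E F(\sigma_xZ_0,\dots,\sigma_xZ_{q-1})}\to\E F(\xi_0,\dots,\xi_{q-1}).
\]
Since $\av{\sigma_x^2}=1$, the laws of $\sigma_x$ have a limit point $\sigma$ with $\E\sigma^2\le1$. The characteristic function of $\xi_0$ determines the Laplace transform of $\sigma^2$, so the law of $\sigma$ does not depend on $q$. Thus $\xi$ has the law of $(\sigma Z_i)_{i\in\Z}$.

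\smallskip\noindent\emph{The variance.}
Choose $a$ according to the $x$th row of $P^j$, so that $a$ is again uniform. For regular $x$, the number $P^j|u|^2(x)$ is the average of $|u|^2$ over an interval containing $a$, of length in $[2^j,s^j]$. As $j\to\infty$, the averages of $|\xi_i|^2$ over such intervals containing $0$ converge to $\sigma^2$, almost surely and uniformly in the interval. Hence \eqref{eqn:flat} forces $\sigma=1$ for every subsequential limit.
\end{proof}

\subsection{Proof of Corollary~\ref{cor:metric}}
We use the flow on the torus of phases, following Barra and Gaspard \cite{barra}. Let $\mathcal B$ be the set of phases for which some normalized eigenvector of $V$ has $\operatorname{dist}(\cL_q(u),N_\C(0,I_q))\ge\epsilon$. This set is closed and invariant under a common rotation of all the phases. By Theorem~\ref{thm:berry}, its Haar measure $\mathbb P[\mathcal B]$ tends to zero as $n\to\infty$.

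Fix $n$. The eigenphases of $\operatorname{diag}(e^{ikl_x})U$ increase with $k$ at speeds in $[1,2]$, so there are at least $nK/(2\pi)-n$ eigenvalues in $(0,K]$. For small $\delta>0$, let $\mathcal B_\delta$ be the closed $2\delta$-neighborhood of $\mathcal B$ in the supremum metric. Let $\mathcal N(\omega)$ count the eigenphases of $V$ in $[0,2\delta]$. Each bad eigenvalue in $(0,K]$ contributes at least $\delta$ to
\[
\int_0^{K+\delta}(\mathcal N\one_{\mathcal B_\delta})(e^{ikl_1},\dots,e^{ikl_n})\,dk.
\]
The function $\mathcal N\one_{\mathcal B_\delta}$ is bounded and upper semicontinuous. By rotation invariance its Haar integral is $(n\delta/\pi)\mathbb P[\mathcal B_\delta]$. The Kronecker--Weyl theorem therefore bounds the upper density of bad eigenvalues by $2\mathbb P[\mathcal B_\delta]$. Let $\delta\to0$.\qed

\section{The doubling map with deterministic phases}\label{sec:det}

We now prove Theorem~\ref{thm:det}. By Proposition~\ref{prop:clt}, its first assertion follows once we verify the resampling property.

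\subsection{Translating the towers}
Fix $k,q,F$ and a large $T$, now independent of $n$. Then $N=4^T$. Write $J_w=\{Nw+1,\dots,Nw+N\}$. The parents of $y$ are $\lceil y/2\rceil$ and $\lceil y/2\rceil+n/2$, so
\[
J_w^t=J_0^t+2^{-t}Nw,\qquad0\le t\le T.
\]
A nonzero entry $U_{xy}$ of \eqref{eqn:doubling} depends only on the parity of $y$ and on which of its two parents $x$ is. All the shifts $2^{-t}Nw$ are even. Consequently they identify the towers over different good blocks, together with the entries of $U$, the sets $X_t(J_w)$, and the observables $F((V^kv)|_{I_x})$.

Thus for good $J_w$, the estimate \eqref{eqn:tower} fails exactly when the tuple
\[
(\omega_{2^{-t}Nw+b})_{1\le t\le T,\ b\in J_0^t}
\]
lies in a certain set that does not depend on $w$. By Proposition~\ref{prop:tower}, this set has product measure at most $e^{-\sqrt N}$. The length of the tuple is bounded in terms of $T$, and the pairs $(2^{-t}N,b)$ are distinct. By normality, Corollary~\ref{cor:resample} applies with $\delta=e^{-\sqrt N}+o(1)$. Letting $n\to\infty$ and then $T\to\infty$ in \eqref{eqn:Rbound} proves \eqref{eqn:R}.

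\subsection{Legendre symbol phases}
Let $\nu$ be uniform on $\{e^{\pm i\vartheta}\}$, so that $|\mu_2|=|\cos2\vartheta|<1$. Since $p\equiv3\pmod4$, for large $n$ the polynomials $Q_i(w)=(a_iw+b_i)^2+1$ are irreducible modulo $p$. Their monic forms are $(w+b_i/a_i)^2+a_i^{-2}$. The $a_i$ are fixed and positive, and $1\le b_i\le n<p$, so distinct pairs $(a_i,b_i)$ give distinct monic forms.

Hence any nonempty product $Q$ of distinct $Q_i$ is squarefree. For such $Q$, Weil's bound and completion of sums \cite[Chapters 11 and 12]{ik} give
\[
\Big|\sum_{0\le w<\lfloor n/N\rfloor}\Big(\frac{Q(w)}p\Big)\Big|\le C_r\sqrt p\log p.
\]
This is $o(n)$, because $p=O(n)$. So the vector of signs $\big((\frac{Q_i(w)}p)\big)_{i\le r}$ equidistributes in $\{\pm1\}^r$, uniformly in the $b_i$. The phases \eqref{eqn:legendre} are therefore $\nu$-normal.\qed

\begin{thebibliography}{99}
\bibitem{an} N. Anantharaman and S. Nonnenmacher, \emph{Entropy of semiclassical measures of the Walsh-quantized baker's map}, Ann. Henri Poincar\'e 8 (2007).
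\bibitem{bs} \'A. Backhausz and B. Szegedy, \emph{On the almost eigenvectors of random regular graphs}, Ann. Probab. 47 (2019).
\bibitem{barra} F. Barra and P. Gaspard, \emph{On the level spacing distribution in quantum graphs}, J. Stat. Phys. 101 (2000).
\bibitem{bg} G. Berkolaiko and S. Gnutzmann, \emph{Quantum graph models of quantum chaos: an introduction and some recent applications}, arXiv:2604.12690.
\bibitem{bks} G. Berkolaiko, J. P. Keating and U. Smilansky, \emph{Quantum ergodicity for graphs related to interval maps}, Comm. Math. Phys. 273 (2007).
\bibitem{berry} M. V. Berry, \emph{Regular and irregular semiclassical wavefunctions}, J. Phys. A 10 (1977).
\bibitem{catoni} O. Catoni, \emph{PAC-Bayesian Supervised Classification}, IMS Lecture Notes Monogr. Ser. 56, 2007.
\bibitem{dm} A. Dembo and T. McKenzie, \emph{The Gaussian wave for graphs of finite cone type}, arXiv:2603.04386.
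\bibitem{ey} L. Erd\H os and H.-T. Yau, \emph{A Dynamical Approach to Random Matrix Theory}, Courant Lecture Notes 28, 2017.
\bibitem{gkp} S. Gnutzmann, J. P. Keating and F. Piotet, \emph{Eigenfunction statistics on quantum graphs}, Ann. Physics 325 (2010).
\bibitem{hhw} Y. He, J. Huang and X. Wang, \emph{Bulk universality of random regular graphs}, arXiv:2610.08127.
\bibitem{hhy} Y. He, J. Huang and H.-T. Yau, \emph{Gaussian waves and edge eigenvectors of random regular graphs}, preprint, 2025.
\bibitem{iv} M. Ingremeau and M. Vogel, \emph{Emergence of Gaussian fields in noisy quantum chaotic dynamics}, arXiv:2306.11617.
\bibitem{ik} H. Iwaniec and E. Kowalski, \emph{Analytic Number Theory}, AMS Colloq. Publ. 53, 2004.
\bibitem{kato} T. Kato, \emph{Perturbation Theory for Linear Operators}, 2nd ed., Springer, 1976.
\bibitem{ks} T. Kottos and U. Smilansky, \emph{Quantum chaos on graphs}, Phys. Rev. Lett. 79 (1997).
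\bibitem{pzk} P. Pako\'nski, K. \.Zyczkowski and M. Ku\'s, \emph{Classical 1D maps, quantum graphs and ensembles of unitary matrices}, J. Phys. A 34 (2001).
\bibitem{ransford} T. Ransford, \emph{Potential Theory in the Complex Plane}, Cambridge University Press, 1995.
\bibitem{shou} L. Shou, \emph{Pointwise Weyl law for graphs from quantized interval maps}, arXiv:2110.15301.
\bibitem{shou2} L. Shou, \emph{Eigenstates and spectral projection for quantized baker's map}, arXiv:2306.04908.
\bibitem{sjostrand} J. Sj\"ostrand, \emph{Asymptotic distribution of eigenfrequencies for damped wave equations}, Publ. Res. Inst. Math. Sci. 36 (2000).
\end{thebibliography}

\end{document}
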